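# Sharp Bounds on Multi-Pion Correlation Effects in Pion Interferometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loss of chaoticity caused by multi-pion symmetrization at fixed multiplicity is bounded from above and below for an arbitrary chaotic source. The bounds contain only the mean mode occupations, and both of their constants are optimal. A sharp bound is given for correlation functions of every order, and the lowest intercept is proved to decrease with multiplicity. For the Gaussian source a two-pion formula is derived which holds uniformly through the onset of condensation.

## 1. Introduction

Intensity interferometry began as a method of measuring stellar diameters [1] and entered particle physics with the work of Goldhaber et al. [2]. It rests on Wick's formula, which expresses the pair distribution of a chaotic source through its one-pion density matrix. The width of the correlation then gives the source size, and a reduced intercept is read as a sign of coherence.

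When many identical pions are produced, all of them must be symmetrized together. Zajc [3] studied this by Monte Carlo methods, and Pratt [4] found a recursion for it. Chao, Gao and Zhang [5] derived the two-pion correlation function of $n$-pion events for a general chaotic source. Evaluating it for a Gaussian source, they found that the apparent chaoticity and radius fall as $n$ grows. The Gaussian model was later solved analytically [6] and examined at low and high density [7,8,9].

The same mathematics describes the canonical ideal Bose gas. For a general spectrum, Sütő [10] proved that occupation numbers increase with $n$ and are negatively correlated, and canonical densities have been bounded by multiples of grand canonical ones [11]. There are also exact representations [12] and accurate numerical schemes [13]. Simple approximations to the deviation from Wick's formula exist far from condensation [14] and deep in the condensed phase [15]. To our knowledge, these works neither bound that deviation from both sides for all sources nor prove its growth with multiplicity.

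Here we do both. Let $m_i$ be the mean occupations of the source modes in $n$-pion events, let $m$ be the largest of them, and put $V=\sum_i m_i(1+m_i)$. Let $\varepsilon$ be the largest relative deficit of pairs with respect to Wick's formula, taken over all detection modes. Our main result is that, for every chaotic source and every $n\ge2$,

$$
\boxed{\ \varepsilon=\frac{(1+m)^2}{V+c\,m(1+m)},\qquad 1\le c\le 4,\ }\tag{1}
$$

and that neither 1 nor 4 can be improved.

Section 2 sets up the $k$-pion distributions. Section 3 treats the occupations and the multiplicity distribution. Eq. (1) is proved in section 4. Section 5 gives the bound for all orders and the dependence on multiplicity. The Gaussian source is worked out in section 6, followed by a discussion.

## 2. Multi-pion distributions for a chaotic source

A chaotic source is specified by a positive kernel of finite trace,

$$
\rho(p,q)=\sum_i\lambda_i\,\phi_i(p)\phi_i^*(q),\qquad 1=\lambda_1\ge\lambda_2\ge\dots>0,
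$$

with orthonormal $\phi_i$. The choice $\lambda_1=1$ is allowed because the scale of $\rho$ cancels at fixed multiplicity. Events with $n$ pions have the weight $S_n=\sum_\sigma\prod_\alpha\rho(p_\alpha,p_{\sigma(\alpha)})$ [5]. The numbers $h_t=\int S_t/t!$ satisfy

$$
\sum_{t\ge0}h_tz^t=\prod_i(1-\lambda_iz)^{-1}.\tag{2}
$$

We set $h_t=0$ for $t<0$, $a_r=h_{n-r}/h_n$ and $(n)_k=n!/(n-k)!$. The kernel of $\rho^r$ is denoted by $G_r$.

The $k$-pion inclusive distribution and the correlation function, normalized as in [5], are

$$
N_k=(n)_k\frac{\int S_n\,dp_{k+1}\cdots dp_n}{n!\,h_n},\qquad
C_k^n=\frac{n^k}{(n)_k}\,\frac{N_k(p_1,\dots,p_k)}{\prod_\alpha N_1(p_\alpha)} .
$$

We recall the cycle counting of [4,5]. A permutation leads from each observed label $\alpha$, through $r_\alpha-1$ unobserved labels, to an observed label $\sigma(\alpha)$. With $T=\sum r_\alpha$, these unobserved labels can be chosen in $(n-k)!/(n-T)!$ ways. The remaining labels integrate to $(n-T)!\,h_{n-T}$. Hence

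$$
N_k=\sum_\sigma\sum_{r_1,\dots,r_k\ge1}a_{r_1+\dots+r_k}\prod_{\alpha=1}^kG_{r_\alpha}(p_\alpha,p_{\sigma(\alpha)}).\tag{3}
$$

In particular $N_1(p)=\gamma(p,p)$, where the one-pion density matrix is

$$
\gamma(p,q)=\sum_i m_i\,\phi_i(p)\phi_i^*(q),\qquad m_i=\sum_{r\ge1}\lambda_i^ra_r,\qquad m=m_1 .
$$

Wick's formula would replace $N_k$ by $W_k=\sum_\sigma\prod_\alpha\gamma(p_\alpha,p_{\sigma(\alpha)})$.

To compare the two, let $\Phi_{i_1\dots i_k}=\sum_\sigma\prod_\alpha\phi_{i_\alpha}(p_{\sigma(\alpha)})$. Inserting the eigenfunctions and symmetrizing over the mode indices gives

$$
W_k=\frac1{k!}\sum_{i_1\dots i_k}m_{i_1}\cdots m_{i_k}|\Phi_{i_1\dots i_k}|^2,\qquad
N_k=\frac1{k!}\sum_{i_1\dots i_k}u_{i_1\dots i_k}\,m_{i_1}\cdots m_{i_k}|\Phi_{i_1\dots i_k}|^2,\tag{4}
$$

with

$$
u_{i_1\dots i_k}=\mathbb E\,\frac{a_{R_{i_1}+\dots+R_{i_k}}}{a_{R_{i_1}}\cdots a_{R_{i_k}}} .\tag{5}
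$$

Here $R_i$ takes the value $r\in\{1,\dots,n\}$ with probability $\lambda_i^ra_r/m_i$. The $k$ variables in (5) are independent, also when indices coincide.

Two standard facts will be used.

* **Total positivity.** Every minor of the matrix $(h_{t-r})_{r,t\ge0}$ is nonnegative, since by the Jacobi–Trudi identity it is zero or a skew Schur function of the $\lambda_i$ [16]. In particular $h_t$ is log-concave.
* **Comparison rule.** If the ratio of two weights $\omega'(r)/\omega(r)$ is nondecreasing, the average of a nonincreasing function under $\omega'$ is at most its average under $\omega$. This is Chebyshev's sum inequality.

By log-concavity, the fraction in (5) is nonincreasing in each argument, and it equals 1 when all arguments are zero. By the comparison rule, $u_{i_1\dots i_k}$ is therefore nonincreasing in each $\lambda_{i_\alpha}$ and is at most 1. Writing $u^{(k)}=u_{1\dots1}$, we obtain from (4), at all momenta,

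$$
u^{(k)}\,W_k\le N_k\le W_k .\tag{6}
$$

For $k=2$ the upper bound is essentially the inequality of [10].

Eqs. (4) and (6) also hold when momentum states are replaced by arbitrary wave packets. The lower bound is an equality when all pions are detected in $\phi_1$. The largest pair deficit is therefore

$$
\varepsilon=\kappa_{11},\qquad\text{where }\ \kappa_{ij}=1-u_{ij}.
$$

## 3. Effects of multi-pion correlation on occupations and multiplicities

We write $m_i(t)$ for the occupations at multiplicity $t$, and $m(t)=m_1(t)$. Eq. (2) implies $th_t=\sum_{r\ge1}({\rm Tr}\rho^r)h_{t-r}$, so that $\sum_im_i(t)=t$. With $f_t=th_t/h_{t-1}$, the definition of $m_i(t)$ gives

$$
m_i(t)=\frac{t}{f_t}\,\lambda_i\,[1+m_i(t-1)],\qquad f_t=\sum_i\lambda_i\,[1+m_i(t-1)].\tag{7}
$$

These are the mean-value equations of a closed queueing network [17], where convexity properties of the kind we need are known [18]. We derive them here for completeness.

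The increments $\delta_i(t)=m_i(t)-m_i(t-1)$ sum to one and have the form

$$
\delta_i(t)=\sum_{r\ge1}\lambda_i^r\,d_r(t),\qquad d_r(t)=\frac{h_{t-r}}{h_t}-\frac{h_{t-1-r}}{h_{t-1}} .
$$

They are positive, because $d_r(t)\ge0$ by log-concavity and $d_t(t)=1/h_t$.

Take the minor with rows $0<r<s$ and columns $t-1,t,t+1$. Divide each column by its top entry and subtract neighbouring columns. Total positivity gives

$$
D_{rs}:=d_r(t)d_s(t+1)-d_s(t)d_r(t+1)\ge0 .
$$

For $\lambda_i\ge\lambda_j$ it follows that

$$
\delta_j(t)\delta_i(t+1)-\delta_i(t)\delta_j(t+1)=\sum_{r<s}(\lambda_j^r\lambda_i^s-\lambda_i^r\lambda_j^s)D_{rs}\ge0 .\tag{8}
$$

Putting $i=1$ and summing over $j$ yields $\delta_1(t+1)\ge\delta_1(t)$. Thus

$$
m(t)\ \text{is increasing and convex for } t\ge0 .\tag{9}
$$

Next multiply (8) by $\lambda_i-\lambda_j$ and sum over pairs. This shows that $f_{t+1}-f_t=\sum_i\lambda_i\delta_i(t)$ is nondecreasing, so $f_t$ is increasing and convex. For the multiplicity distribution $P(t)$ of [5], $f_t$ is proportional to $tP(t)/P(t-1)$.

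The ratio $y_t=h_t/h_{t-1}=f_t/t$ is nonincreasing. It is also convex, since for $t\ge2$

$$
t(y_{t+1}-2y_t+y_{t-1})=(f_{t+1}-2f_t+f_{t-1})+(y_{t-1}-y_{t+1})\ge0 .
$$

Apply this to the source with one additional eigenvalue 1. Its coefficients are $\sum_{s\le t}h_s$, and their consecutive ratio is $1+1/m(t)$. Hence

$$
1/m(t)\ \text{is convex for } t\ge1 .\tag{10}
$$

The upper bound on $\varepsilon$ will come from (9), and the lower bound will use (10) as well.

## 4. Effects of multi-pion correlation on the two-pion correlation function

Fix $n\ge2$ and define

$$
v_j=m_j(1+m_j),\qquad D=\frac V{v_1}\ge1,\qquad \hat\varepsilon=\frac{m\varepsilon}{1+m},\qquad \delta=\delta_1(n)\le1 .
$$

The number $D$ counts the effective modes. Eq. (1) is equivalent to $D+1\le1/\hat\varepsilon\le D+4$.

### A. Upper bound on the pair deficit

For $0\le s\le n$ let $\psi(s)=1-m(n-s)/m$. By (9), $\psi$ is increasing and concave, with $\psi(0)=0$ and $\psi(1)=\delta/m$. Hence $\psi(s)/s$ is nonincreasing.

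Since $\sum_{r\ge1}a_{s+r}=a_s\,m(n-s)$, eq. (5) gives the first of the identities

$$
\kappa_{1j}=\mathbb E\,\psi(R_j),\qquad \mathbb E R_j=1+m_j(1-\kappa_{jj}).\tag{11}
$$

The second follows from $m_j^2u_{jj}=\sum_r(r-1)\lambda_j^ra_r$. We also have

$$
m\sum_ju_{1j}m_j=\sum_{r\ge1}a_r\sum_jm_j(n-r)=m\,(n-\mathbb ER_1).
$$

Therefore $\sum_j\kappa_{1j}m_j=\mathbb ER_1=1+m-m\varepsilon$. With $x_j=\kappa_{1j}/(1+m_j)$, this sum rule reads

$$
\sum_{j>1}x_jv_j=(1+m)(1-2\hat\varepsilon).\tag{12}
$$

The central step is to order the $x_j$. By (11),

$$
x_j=\frac{\mathbb E\,\psi(R_j)}{\mathbb ER_j}\left(1-\kappa_{jj}\frac{m_j}{1+m_j}\right).
$$

The first factor is the average of $\psi(r)/r$ with weights $r\lambda_j^ra_r$. It is at most $\psi(1)$ and, by the comparison rule, is nonincreasing in $\lambda_j$. The second factor lies between 0 and 1. It is also nonincreasing in $\lambda_j$, because $\kappa_{jj}$ and $m_j$ are nondecreasing in $\lambda_j$. Consequently

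$$
\hat\varepsilon/m=x_1\le x_2\le\dots\le\delta/m .\tag{13}
$$

Insert (13) into (12) and use $\sum_{j>1}v_j=(D-1)m(1+m)$. We find

$$
(D-1)\hat\varepsilon\le1-2\hat\varepsilon\le(D-1)\delta .\tag{14}
$$

The left inequality is $1/\hat\varepsilon\ge D+1$, that is, $c\ge1$.

### B. Lower bound on the pair deficit

For $1\le k\le n$, let $\langle\cdot\rangle_k$ denote the average over $1\le T\le n$ with weights $\binom{T-1}{k-1}a_T$. The total weight is $B_k=u^{(k)}m^k$. Put $B_0=1$, $B_{n+1}=0$ and $\beta_k=B_k/B_{k-1}$. Then

$$
\beta_1=m,\qquad\beta_2=m(1-\varepsilon),\qquad\beta_{k+1}=\langle m(n-T)\rangle_k .\tag{15}
$$

The comparison rule shows that $\beta_1\ge\beta_2\ge\dots$. For $R=R_1$ we have $\mathbb E(R-1)=\beta_2$ and $\mathbb E(R-1)(R-2)=2\beta_2\beta_3$, so

$$
\mathbb ER=1+\beta_2,\qquad\mathbb ER^2\le(1+\beta_2)(1+2\beta_2).
$$

Let $\tau=\delta/(m-\delta)$. By (10), $1/m(n-s)\ge(1+\tau s)/m$ for $1\le s<n$. Together with $\psi(n)=1$, this gives $\psi(s)\ge\tau s/(1+\tau s)$ for $1\le s\le n$. The Cauchy–Schwarz inequality now yields

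$$
\varepsilon\ge\mathbb E\frac{\tau R}{1+\tau R}\ge\frac{\tau(\mathbb ER)^2}{\mathbb ER+\tau\,\mathbb ER^2}\ge\frac{\tau(1+\beta_2)}{1+\tau(1+2\beta_2)} .
$$

Since $1+1/\tau=m/\delta$ and $1+\beta_2=1+m-m\varepsilon$, it follows that

$$
\frac{1+m}\varepsilon-m\le\frac m\delta+2\beta_2\le\frac m\delta+2m,\qquad\text{or}\qquad\frac1\delta\ge\frac1{\hat\varepsilon}-3 .
$$

By (14), $1-2\hat\varepsilon\ge0$ and

$$
D-1\ge\frac{1-2\hat\varepsilon}{\delta}\ge(1-2\hat\varepsilon)\Big(\frac1{\hat\varepsilon}-3\Big)\ge\frac1{\hat\varepsilon}-5 .
$$

This is $c\le4$, and eq. (1) is proved.

### C. Optimality of the constants

Call a source *flat* if all its nonzero eigenvalues are equal. Then all $x_j$ coincide, the left side of (14) is an equality, and $c=1$ for every $n$.

For the other constant, take $\lambda_1=1$ together with $L$ eigenvalues $b/L$, and let $L\to\infty$ at fixed $n$ and $b$. In the limit $V=n+m^2$, and $h_nB_k$ is the coefficient of $z^n$ in

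$$
U_k=z^k(1-z)^{-k-1}e^{bz}.
$$

These functions obey $zU_k'=kU_k+(k+1)U_{k+1}+bzU_k$ and $U_k=z(U_k+U_{k-1})$. Adding the first relation for $k$ and $k-1$ gives

$$
\frac{n+1-k}{\beta_k}=b-n+2k+(k+1)\beta_{k+1}.\tag{16}
$$

Choose $b=n(1+1/\mu)$ with $\mu>0$ fixed, and let $n\to\infty$. The case $k=1$ shows that $m\le\mu$. All $\beta_k$ are then bounded, and (16) gives $\beta_k\to\mu$ for each $k$.

Put $e_k=1-\beta_{k+1}/\beta_k$, so that $e_1=\varepsilon$. The difference of two consecutive equations (16) is

$$
(n+1-k)e_k=(1+\beta_{k+1})^2-(k+2)\beta_{k+1}^2e_{k+1}.
$$

Hence $ne_k\to(1+\mu)^2$ and $e_2/\varepsilon\to1$. Dividing the equation for $k=1$ by $\varepsilon$, we get

$$
\frac{(1+m)^2}\varepsilon=n+2m(1+m)-m^2\varepsilon+3\beta_2^2\frac{e_2}\varepsilon=V+2\mu+4\mu^2+o(1).
$$

Thus $c\to(2+4\mu)/(1+\mu)$, which is arbitrarily close to 4 for large $\mu$.

### D. Momentum dependence

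Let $w(p)=m|\phi_1(p)|^2/N_1(p)$ be the share of the leading mode in the spectrum. In (4), every pair $(i,j)\ne(1,1)$ has $0\le\kappa_{ij}\le\kappa_{12}$.

Eqs. (12) and (13) give $x_2(V-v_1)\le1+m$ and $x_2v_1\le1+m$. Their sum yields $\kappa_{12}\le2(1+m)(1+m_2)/V$. Separating the term $(1,1)$ and using $W_2\le2N_1(p)N_1(q)$, we obtain

$$
\frac{n-1}n\,C_2^n(p,q)=1+\frac{|\gamma(p,q)|^2}{\gamma(p,p)\gamma(q,q)}-2\varepsilon\,w(p)w(q)-\theta(p,q),\tag{17}
$$

$$
0\le\theta(p,q)\le\frac{4(1+m)(1+m_2)}V .\tag{18}
$$

This holds for every source and at all momenta.

## 5. The $k$-pion correlation function

### A. A sharp bound for all orders

From (15) and the identity $T\binom{T-1}{k-1}=k\binom{T-1}{k}+k\binom{T-1}{k-1}$ we have

$$
\langle\psi(T)\rangle_k=1-\beta_{k+1}/m,\qquad\langle T\rangle_k=k(1+\beta_{k+1}).
$$

Their ratio is the average of $\psi(T)/T$ with weights $T\binom{T-1}{k-1}a_T$. By the comparison rule it is largest for $k=1$. Using $c\ge1$,

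$$
\frac{m-\beta_{k+1}}{k(1+\beta_{k+1})}\le\frac{m-\beta_2}{1+\beta_2}=\frac{\hat\varepsilon}{1-\hat\varepsilon}\le\frac1D .
$$

Therefore $\beta_{k+1}\ge(mD-k)/(D+k)$. Since $u^{(k)}=\prod_{j=1}^{k-1}(\beta_{j+1}/m)$, eq. (6) gives, for $2\le k\le n$,

$$
\boxed{\ W_k\prod_{j=1}^{k-1}\frac{\big(1-j/(mD)\big)_+}{1+j/D}\le N_k\le W_k ,\ }\tag{19}
$$

where $x_+=\max(x,0)$. For a flat source $\psi$ is linear and $c=1$, so the lower bound is attained for every $k$.

In particular,

$$
\varepsilon\le1-u^{(k)}\le\binom k2\frac{(1+m)^2}V .\tag{20}
$$

Consider any sequence of sources and multiplicities, and any fixed order $k\ge2$. By (1) and (20), Wick's formula becomes exact in all detection modes **if and only if** $(1+m)^2/V\to0$.

### B. Dependence on the multiplicity

At coinciding momenta $W_k=k!\,N_1^k$. By (6), the lowest intercept of $C_k^n$ over all detection modes is

$$
I_k(n)=k!\,u^{(k)}\,n^k/(n)_k .
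$$

Let $h^{[k]}_t$ belong to the source enlarged by $k$ additional eigenvalues 1. Then $B_k=h^{[k]}_{n-k}/h_n$. With $\Omega_k(n)=(n-k)!\,h^{[k]}_{n-k}$ we find $I_k=k!\,\Omega_k\Omega_0^{k-1}/\Omega_1^k$. Hence

$$
\frac{I_k(n+1)}{I_k(n)}=\frac{F_kF_0^{k-1}}{F_1^k},\qquad F_k=F_k(n):=\frac{\Omega_k(n+1)}{\Omega_k(n)} .\tag{21}
$$

For an original mode $j>1$, let $\nu_j(n,k)$ be its occupation when the enlarged source emits $n-k$ pions. Apply (7) to that source, and eliminate the $k+1$ leading modes by number conservation. This gives

$$
F_k(n)=n+1+\sum_{j>1}\big[\lambda_j-(1-\lambda_j)\nu_j(n,k)\big].\tag{22}
$$

It also gives $\nu_j(n,n)=0$ and, for $0\le k<n$,

$$
\nu_j(n,k)=(n-k)\,g_j(k),\qquad g_j(k)=\frac{\lambda_j\,[1+\nu_j(n-1,k)]}{F_k(n-1)} .\tag{23}
$$

We show by induction on $n$ that $\nu_j(n,k)$ is nonincreasing and convex in $k$ on $0\le k\le n$. This is trivial for $n=0$.

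Suppose it holds for $n-1$. By (22), the positive sequence $F_k(n-1)$ is nondecreasing and concave in $k$. Then $g_j$ is a product of positive, nonincreasing, convex sequences, and has the same three properties. So $\nu_j(n,k)$ is strictly decreasing. Its second difference at $k$ is

$$
(n-k-1)\,[g_j(k+1)-2g_j(k)+g_j(k-1)]+2\,[g_j(k-1)-g_j(k)]\ge0,
$$

where the first term is absent for $k=n-1$. This completes the induction.

By (22), $F_k(n)$ is concave in $k$, and $F_1>F_0$ unless the source is flat. Bernoulli's inequality then gives, for $k\ge2$,

$$
F_k\le F_0+k(F_1-F_0)<F_0(F_1/F_0)^k .
$$

From (21), **for every chaotic source that is not flat,**

$$
\boxed{\ I_k(n+1)<I_k(n),\qquad 2\le k\le n .\ }\tag{24}
$$

For a flat source $I_k$ is constant. If $\lambda_2<1$, then $h_t$ tends to a constant $h_\infty$ and $h_t^{[k]}\sim h_\infty t^k/k!$. In that case every $I_k(n)$ decreases to the coherent value 1.

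## 6. Results and Discussions

As an illustration we take the Gaussian kernel of [5],

$$
\rho(p,q)\propto\exp\Big[-\frac{R_0^2(p-q)^2}4-\frac{p^2+q^2}{4p_0^2}\Big].
$$

Define $\xi$ by $(1+\xi)/(1-\xi)=\sqrt{1+2R_0^2p_0^2}$. By Mehler's formula the eigenvalues are $\xi^{l_1+l_2+l_3}$ with integers $l_a\ge0$, so $h_1=(1-\xi)^{-3}$. Moreover, as in [6,8],

$$
G_r\Big(K+\frac Q2,K-\frac Q2\Big)=G_r(0,0)\exp\Big[-\ell^2\Big(\frac{1-\xi^r}{1+\xi^r}K^2+\frac{1+\xi^r}{1-\xi^r}\frac{Q^2}4\Big)\Big],\tag{25}
$$

where $\ell^2=\sqrt{1+2R_0^2p_0^2}/(2p_0^2)$.

We estimate the remainder (18) for $n\ge4$. There are two cases.

* If $h_1\ge2n$, then $a_1=n/f_n\le n/h_1\le1/2$. Log-concavity gives $a_r\le2^{-r}$, so $m_2\le1$.
* If $h_1<2n$, we use $a_r\le1$, which holds because $\lambda_1=1$. It gives $1+m_2\le(1-\xi)^{-1}=h_1^{1/3}$.

In both cases $1+m_2\le(2n)^{1/3}$. Also $(1+m)/V\le(1+m)/(n+m^2)\le n^{-1/2}$. Since $I_2=2(1-\varepsilon)n/(n-1)$, eq. (17) becomes

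$$
C_2^n(p,q)=1+\frac{|\gamma(p,q)|^2}{\gamma(p,p)\gamma(q,q)}-[2-I_2(n)]\,w(p)w(q)+O(n^{-1/6}).\tag{26}
$$

The error is uniform in $R_0$, $p_0$ and both momenta, and so covers the onset of condensation.

The coefficient $2-I_2(n)$ increases with $n$ by (24). It is positive, because $I_2(2)=2(h_1^2+{\rm Tr}\rho^2)/(1+h_1)^2<2$.

Raising $n$ multiplies the weights $a_r$ by a factor that is nondecreasing in $r$. The comparison rule then has two consequences:

* Each ratio $m_j/m$, being an average of $\lambda_j^r$, is nonincreasing in $n$. Hence $w(p)$ is nondecreasing.
* The squared radius read from the curvature of $\ln\gamma(Q/2,-Q/2)$ at $Q=0$ is nonincreasing. By (25) it is proportional to an average of $(1+\xi^r)/(1-\xi^r)$.

At every momentum, the intercept therefore lies within $O(n^{-1/6})$ of a decreasing function of $n$, while the radius of the exchange term shrinks. These are rigorous counterparts of the two trends seen numerically in [5].

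Exact monotonicity at each fixed momentum is false, so (24) cannot be extended in that direction. For $|p|\to\infty$, eqs. (3) and (25) give $C_2^n(p,p)\to2f_n/f_{n-1}$. At $\xi=1/2$ this limit is $2(1+\frac1{27})\approx2.074$ for $n=2$. For $n=3$ it is $2(1+\frac3{27}+\frac2{343})/(1+\frac1{27})^2\approx2.077$.

For a general source, eq. (1) joins the two known regimes. When $D\gg1$ it reduces to $\varepsilon\simeq(1+m)^2/V$, the form of the ensemble correction of Lebowitz, Percus and Verlet [14], now with relative error at most $4/D$. When $D\to1$, eq. (14) gives $1-D/2\le\hat\varepsilon\le1/(D+1)$. For large $m$ this means $\varepsilon\to1/2$, the condensate subtraction of Naraschewski and Glauber [15]. Between these regimes the two bounds in (1) never differ by more than a factor $5/2$.

The bounds need no model of the source, since $m$ is the largest eigenvalue of $\gamma$ and $V=n+\int|\gamma(p,q)|^2\,dp\,dq$. For example, suppose that $n\ge500$ and that no mode holds more than one pion on average. By (6) and (20), the two-, three- and four-pion distributions then lie below Wick's formula by at most $0.8\%$, $2.4\%$ and $4.8\%$ at all momenta. A larger deficit cannot be ascribed to symmetrization at fixed multiplicity.

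All results above concern a fixed chaotic kernel. A coherent component, final-state interactions and energy conservation each change the weight $S_n$, and we have not treated them. It would be useful to know whether eq. (1) has an analogue in these cases.
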